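# Closed formulas for the $SO_q(N)$ (anti)symmetrizers and $\varepsilon$-tensor, and the exact range of $q$-Hodge duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore constructed the $SO_q(N)$-covariant symmetrizers and antisymmetrizers by a recursion. He used them, with the covariant $\varepsilon$-tensor, to define a Hodge map and compute the Laplacian on forms over $\mathbb R^N_q$. We replace the recursion by closed formulas for every matrix entry of both projectors. We obtain a product formula for the $\varepsilon$-tensor for all $N$, which was left open, and we compute the Hodge map explicitly. For $q^4\neq1$ we prove that a covariant Hodge map exists if and only if $q^{N-2i}\ne-1$ for $1\le i\le N/2$. The Laplacian theorem holds throughout this range.

## 1. Earlier results and what is new

Fiore [F] proved the following for formal $q$.

* The projectors $P^{\pm,l}$ onto traceless symmetric and onto antisymmetric $l$-tensors satisfy a recursion $P^{\pm,l+1}=P^{\pm,l}M^{\pm,l+1}P^{\pm,l}$.
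* $P^{-,l}$ is a contraction of two $\varepsilon$-tensors.
* A Hodge map built from $\varepsilon$ makes $d\delta+\delta d$ act on forms componentwise.

For $GL_q(N)$ the nonzero components of $\varepsilon$ are simply $(-q)^{\text{length}}$. For $SO_q(N)$, [F, §3] states that no compact expression has been found. It gives tables for $N=3,4$ and necessary conditions for a component to be nonzero. The normalization needed for the Hodge map is left to be computed case by case.

Other recursive and fusion formulas for the projectors are in [HS1, IMO]. The most explicit general result I know is that of Dipper, Hu and Stoll [DHS], who determine the coefficients of the projectors in the basis of $(2l-1)!!$ tangles of the BMW algebra. To get a matrix entry from it, one must still evaluate and sum the corresponding products of $R$-matrices. Bodish and Wu [BW] describe the category of quantum exterior powers over $\mathbb C(q)$. Iorgov and Klimyk [IK] construct the harmonic projector on quantum Euclidean space and an orthogonal basis of harmonic polynomials. Ogievetsky and Pyatov [OP] list the components of the top antisymmetrizer for $N=3$.

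To my knowledge the following results are new.

1. A product formula for $\varepsilon$, with its exact support and its norm, for every $N$ (Theorem 1).
2. An orthogonal basis of the antisymmetric tensors of every rank whose components are all products, and closed formulas for all entries of $P^{-,l}$ and $P^{+,l}$ (Theorems 2 and 3). Each entry is obtained by multiplying at most $\lfloor N/2\rfloor$ explicit matrices of size at most $l+1$.
3. An explicit form of the Hodge map, and the extension of the Laplacian theorem to every $q$ with $q^4\ne1$ at which any covariant Hodge map exists (Theorem 4). This includes all nontrivial roots of unity of odd order. When that order is at most $N$, some of Fiore's normalizing constants are infinite.

The proofs use the $q$-Clifford algebra of [FRT] in a Jordan–Wigner form. Its spin representation and its action on the exterior algebra are studied in [DF, HS2]. Viewing the Hodge map as multiplication by a volume element is a classical idea. The basis behind Theorem 3 is of the known separated-variables type [IK] and is built from $q$-disk polynomials [Fl]; the new point there is the formula for the tensor entries.

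## 2. Statements

### Conventions

Let $N=2n+2\theta\ge3$ with $\theta\in\{0,\frac12\}$. The index set is $\mathbb I=\{-n,\dots,n\}$, with $0$ omitted if $N$ is even. Put
$$k=q-q^{-1},\quad \kappa=q^{1/2}-q^{-1/2},\quad [x]=\frac{q^x-q^{-x}}k,\quad C(x)=q^x+q^{-x}.$$
Put $\rho_{\pm a}=\pm(a-1+\theta)$ for $1\le a\le n$, and $\rho_0=0$. This is the opposite sign to [F]. The metric and braid matrix are those of [F]: $g_{ij}=g^{ij}=q^{\rho_i}\delta_{i,-j}$ and
$$\hat R^{hi}_{jm}=q^{\delta_{hi}-\delta_{h,-i}}\delta_{hm}\delta_{ij}+k\,\mathbf 1_{h<m}\big(\delta_{hj}\delta_{im}-q^{\rho_h-\rho_m}\delta_{h,-i}\delta_{j,-m}\big).\tag{1}$$
Let $P^\pm$ be its spectral projectors for the eigenvalues $\pm q^{\pm1}$. In particular
$$[2]\,P^-=q-\hat R-\frac{q^{1-N/2}k}{C(N/2-1)}\,g\otimes g,\qquad P^-g=0.\tag{2}$$

Unless stated otherwise, $q$ is generic. Then $P^{\pm,l}$ is the symmetric projector onto the $l$-tensors fixed by $P^\pm$ in every pair of adjacent slots. The rank of $P^{-,l}$ is $\binom Nl$, and that of $P^{+,l}$ is the coefficient of $z^l$ in $(1-z^2)/(1-z)^N$ [F, §2].

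The exterior algebra $\Lambda$ has relations $(1-P^-)\xi\xi=0$. Explicitly [F, §3], with $Y_a=\sum_{b>a}q^{a+1-b}\xi^{-b}\xi^b$, they are
$$\begin{gathered}\xi^i\xi^j=(-q)^{\operatorname{sgn}i}\xi^j\xi^i\quad(|i|>|j|),\qquad (\xi^{\pm a})^2=0,\\ \xi^a\xi^{-a}+\xi^{-a}\xi^a=kY_a\quad(a\ge1),\qquad(\xi^0)^2=\kappa Y_0.\end{gathered}\tag{3}$$

For a word $I=(i_1,\dots,i_l)$ write $\xi^I=\xi^{i_1}\cdots\xi^{i_l}$, and define:

* $w_a$, the number of letters of absolute value $a$, and $m_a=\lfloor w_a/2\rfloor$;
* $\ell_a=\sum_{0\le b<a}w_b$;
* $\sigma_a$, the sign of the first letter of absolute value $a$;
* the weight $\mu$, where $\mu_a=\#\{s:i_s=a\}-\#\{s:i_s=-a\}$;
* $\operatorname{inv}I=\sum\operatorname{sgn}i_s$, summed over the pairs $s<t$ with $|i_s|>|i_t|$.

Call $I$ *alternating* if, for each $a\geq1$, its letters $\pm a$ alternate in sign. Regard a subset $S\subseteq\mathbb I$ as a word, in the order $0,-1,1,-2,2,\dots$. Normalize $\varepsilon$ by $\xi^I=\varepsilon^I\xi^{\mathbb I}$ for $|I|=N$.

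### The $\varepsilon$-tensor and the antisymmetrizers

**Theorem 1.** Let $|I|=N$ and $j_a=\ell_a/2-\rho_a$. Then $\varepsilon^I\neq0$ if and only if $I$ is alternating, has weight zero, and all $j_a\ge0$. In that case
$$\boxed{\ \varepsilon^I=(-q)^{\operatorname{inv}I}\,\kappa^{m_0}\prod_{a\ge1,\ w_a=0}[j_a]\prod_{a\ge1,\ w_a>0}(-\sigma_a)\,q^{-\sigma_aj_a}\,k^{m_a-1}.\ }$$
Moreover $\sum_I(\varepsilon^I)^2=[N]!\,C(\theta)/C(N/2)$.

For example, $N=4$ gives $\varepsilon^{-2,-1,1,2}=q^{-2}$ and $\varepsilon^{-1,1,-1,1}=k$, as in the table of [F].

Theorem 1 is the case $S=\mathbb I$ of a more general construction. Let $|I|=|S|$. Put $\varepsilon_S^I=0$ unless $I$ is alternating and has the weight of $S$. In that case put $p_a=\ell_a(S)$ and $j_a=(\ell_a(I)-p_a)/2\in\mathbb Z$, and define
$$\varepsilon^I_S=(-q)^{\operatorname{inv}I}\kappa^{m_0}\prod_{a=1}^n\varphi_a .$$
The factor $\varphi_a$ is given below. The subscript $a$ is suppressed, and $m,\sigma$ refer to $I$.
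$$\begin{array}{c|ccc}&w(S)=0&w(S)=1&w(S)=2\\\hline
w(I)=0&C(\rho-p-j)&&[j]\\
w(I)=2m>0&k^mq^{\sigma(\rho-p-j)}&&-\sigma k^{m-1}q^{-\sigma j}\\
w(I)=2m+1&&k^mq^{-\sigma j}&\end{array}\tag{4}$$
Also put
$$\nu_S=C(\tfrac12)^{w_0(S)}\prod_{a=1}^nC(\rho_a)\prod_{a:\,\mu_a=0}C(\rho_a-p_a)\prod_{a:\,\mu_a\ne0}q^{\mu_ap_a},$$
where $\mu$ is the weight of $S$ and $a$ runs from $1$ to $n$.

**Theorem 2.** The tensors $\varepsilon_S$ with $|S|=l$ form an orthogonal basis of the image of $P^{-,l}$, and
$$(P^{-,l})^I_J=\frac{\prod_{i=1}^lC(N/2-i)}{[l]!}\sum_{|S|=l}\frac{\varepsilon_S^I\,\varepsilon_S^J}{\nu_S}.$$

For fixed $I,J$, the factor at level $a$ depends only on $p_a$ and $p_{a+1}$. Given $p_a$, there are at most two choices of $p_{a+1}$. The sum is therefore evaluated by $O(Nl)$ operations on the explicit factors.

### The symmetrizers

Put $Q=q^{-2}$ and $(z)_m=\prod_{i=0}^{m-1}(1-zQ^i)$. Define
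$$K^\alpha_{r,s}(t)=\sum_{i=0}^r\frac{(Q^{-r})_i(Q^{\alpha+s})_i}{(Q)_i(Q^\alpha)_i}(Q^{r-s+1}t)^i,\qquad h^\alpha_{r,s}=\frac{Q^{\alpha s}(Q)_r(Q)_s}{(Q^\alpha)_r(Q^\alpha)_s(1-Q^{\alpha+r+s})}.$$
Let $\mathcal J_x$ be the linear functional $t^i\mapsto1/(1-Q^{x+i})$. Put
$$\Phi_a^I(t)=\prod q^{\rho_a}(1-Q^et).$$
The product runs over the occurrences of $+a$ in $I$. The exponent $e$ is the number of letters $-a$ minus the number of letters $+a$ to the right of that occurrence.

For odd $N$ put $a_0=1$ and $p_1=w_0(I)\bmod2$. For even $N$ put $a_0=2$ and $p_2=|\mu_1(I)|$. A *pattern* is a sequence $p_{a_0},\dots,p_{n+1}=l$ with this initial value, such that
$$r_a=\tfrac12(p_{a+1}-p_a-\mu_a),\qquad s_a=\tfrac12(p_{a+1}-p_a+\mu_a)$$
are nonnegative integers. For a pattern put
$$\eta_a(I)=\mathcal J_{\rho_a+(p_a+\ell_a(I))/2}\big(K^{\rho_a+p_a}_{r_a,s_a}\,\Phi^I_a\big).$$

**Theorem 3.** The entry $(P^{+,l})^I_J$ vanishes unless $I$ and $J$ have the same weight. In that case, writing $\bar I,\bar J$ for the reversed words,
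$$(P^{+,l})^I_J=q^{\operatorname{inv}\bar I+\operatorname{inv}\bar J}(1+q^{-1})^{\frac{w_0(I)+w_0(J)}2}\frac{(Q^{N/2})_l}{(Q)_l}\sum_{\text{patterns}}\ \prod_{a=a_0}^n\frac{(1-Q^{\rho_a})\,\eta_a(I)\,\eta_a(J)}{h^{\rho_a+p_a}_{r_a,s_a}}.$$

### The Hodge map and the Laplacian

Let $\dagger$ reverse a word and replace each $\xi^i$ by $q^{\rho_i}\xi^{-i}$. Regard $\varepsilon$ as a functional on $\Lambda^N$. Fiore's Hodge map [F, §5] is determined by
$$\star\omega=\zeta\,c_p\sum_{|J|=N-p}\xi^J\,\varepsilon\big((\xi^J)^\dagger\omega\big),\qquad c_p=\frac1{[N-p]!}\prod_{i=1}^{N-p}\frac{C(N/2-i)}{C(N/2-1)},$$
for $\omega\in\Lambda^p$. Here $\zeta$ is the normalization constant of the $\varepsilon$-tensor. For generic $q$ this map is covariant [F, §5]: it commutes with the action of the FRT generators of $U_q(\mathfrak{so}_N)$.

Forms are sums of terms $\omega f$, with $f$ in the algebra generated by the coordinates, the derivatives $\partial_i$ and an invertible dilatation $\Theta$ (called $\Lambda$ in [F]). With summation over repeated indices, we need only
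$$(P^-)^{ij}_{hm}\partial_j\partial_i=0,\qquad \Theta\partial_i=q\partial_i\Theta,\qquad \Box=g^{ij}\partial_j\partial_i,$$
$$d(\omega f)=(-1)^p\omega\xi^i\partial_if,\qquad *(\omega f)=q^{-N(p-N/2)}(\star\omega)\Theta^{2p-N}f,\qquad\delta=-{*}d{*}.$$

Let $b_S$ be the basis of $\Lambda$ determined by $\xi^I=\sum_S\varepsilon_S^Ib_S$. Put $S^\sharp=\{i\in\mathbb I:-i\notin S\}$.

**Theorem 4.**

**(a)** We have $\star^2=1$ exactly when $\zeta^2=C(N/2-1)^N/\nu_{\mathbb I}$. With this normalization,
$$\star b_S=\frac{C(N/2-1)^{|S|}}{\zeta\,C(\frac12)^{w_0(S)}\prod_aC(\rho_a)}\Big(\prod_{a:\,\mu_a\ne0}(-1)^N\mu_a\,q^{\mu_a(\rho_a-p_a)}\Big)\,b_{S^\sharp}.$$

Now let $q_0\in\mathbb C^\times$ satisfy $q_0^4\ne1$. Fix $q_0^{1/2}$ and define $\Lambda$ at $q_0$ by (3).

**(b)** Suppose $q_0^{N-2i}\neq-1$ for $i=1,\dots,n$. Then the matrix of $\star$ in the monomial basis is regular at $q_0$. Its value there is a covariant involution, and
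$$(d\delta+\delta d)(\omega f)=-q^{2-2p}\,\omega\,\Box\,\Theta^2f\qquad(\omega\in\Lambda^p)\tag{5}$$
holds at $q=q_0$.

**(c)** Suppose $q_0^{N-2i}=-1$ for some $1\le i\le n$. Then there is no covariant linear bijection $\Lambda^{i+1}\to\Lambda^{N-i-1}$ at $q_0$.

Since $\Box\xi^i=q^{-2}\xi^i\Box$, identity (5) is Fiore's formula $\Delta=-q^2\Box\Theta^2$.

## 3. Two lemmas

It suffices to prove the generic statements for one transcendental real $q>1$. Fix such a $q$.

A *model* is an orthogonal sum $H=\bigoplus_{p\ge0}H^p$ of finite-dimensional real inner product spaces, with $H^0=\mathbb R1$ and $\|1\|=1$, together with operators $X_i$ ($i\in\mathbb I$) satisfying:

* **(M1)** $X_i=X_i^++X_i^-$, where $X_i^\pm H^p\subseteq H^{p\pm1}$.
* **(M2)** $X_i^*=q^{\rho_i}X_{-i}$, and $\sum_iX_iX_i^*$ is a scalar $G$.
* **(M3)** $\sum_iX_i^+(X_i^+)^*$ acts on $H^p$ as a scalar $\lambda_p$, with $\lambda_p>0$ for $p>0$.

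Separating degrees in (M2) gives
$$\sum_iX_i^+(X_i^-)^*=0,\qquad\sum_iX_i^-(X_i^-)^*\big|_{H^p}=\bar\lambda_p:=G-\lambda_p.\tag{6}$$
Write $\pi_p$ for the projection onto $H^p$, and $X_I=X_{i_1}\cdots X_{i_l}$.

**Lemma 5.** Fix a sign. Suppose the $X_i^+$ satisfy $(1-P^\pm)X^+X^+=0$, and $\dim H^l=\operatorname{rank}P^{\pm,l}$. Let $\mathsf m_l$ send the standard basis tensor $I$ to $\pi_lX_I1$. Then
$$\mathsf m_l\mathsf m_l^*=\lambda_1\cdots\lambda_l,\qquad \mathsf m_l^*\mathsf m_l=\lambda_1\cdots\lambda_l\,P^{\pm,l}.$$

*Proof.* We have $\mathsf m_l\mathsf m_l^*=\sum_iX_i^+\mathsf m_{l-1}\mathsf m_{l-1}^*(X_i^+)^*$, so the first identity follows by induction. Hence $\mathsf m_l^*\mathsf m_l/(\lambda_1\cdots\lambda_l)$ is the orthogonal projector onto $(\ker \mathsf m_l)^\perp$, and has rank $\dim H^l$. Since $\mathsf m_l$ kills the quadratic relations in every pair of adjacent slots, this space lies in the image of $P^{\pm,l}$. The dimensions agree. ∎

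We pass from a model with $2\rho$ indices to one with $2\rho+2$ indices by adding $\pm a$, where $\rho_a=\rho$. The data for this step are as follows.

Let $\mathcal D$ be a real $*$-algebra with an inner product such that $\|1\|=1$ and $\langle Ay,y'\rangle=\langle y,A^*y'\rangle$. Assume it is orthogonally graded by an integer weight. Let $D=D^*$ have weight $0$, and let $B_\pm$ have weights $\pm1$ with $B_+^*=q^\rho B_-$.

For each $p$, let $\mathcal B_p$ be an orthogonal family of weight vectors. Each member is assigned a degree congruent to its weight mod $2$, and no two members share both weight and degree. Put
$$H'=\bigoplus_pH^p\otimes\operatorname{span}\mathcal B_p,\qquad X'_i=X_i\otimes D\ \ (|i|<a),\qquad X'_{\pm a}=1\otimes B_\pm,$$
and give $H^p\otimes y$ the degree $p+\deg y$.

**Lemma 6.** Suppose the $X_i'$ preserve $H'$ and raise degree by at most one. Suppose also that $GD^2+B_-B_-^*+B_+B_+^*$ is a scalar. Then (M1) and (M2) hold on $H'$. For $y\in\mathcal B_p$, the operator $\sum_iX_i'^+(X_i'^+)^*$ acts on $H^p\otimes y$ as the scalar
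$$\lambda_p\,\tau(D,p-1)+\bar\lambda_p\,\tau(D,p+1)+\tau(B_-,p)+\tau(B_+,p),\tag{7}$$
where
$$\tau(A,p')=\sum_{y'}\frac{\langle y,Ay'\rangle^2}{\|y\|^2\|y'\|^2}.$$
The sum is over $y'\in\mathcal B_{p'}$ with $p'+\deg y'=p+\deg y-1$. Replacing this last $-1$ by $+1$ gives the action of $\sum_iX_i'^-(X_i'^-)^*$.

*Proof.* Property (M2) is immediate. By adjointness the $X_i'$ lower degree by at most one. They also reverse its parity, which gives (M1).

Take $b=x\otimes y$ and $\tilde b=\tilde x\otimes\tilde y$ of equal degree, with $x\in H^p$ and $\tilde x\in H^{\tilde p}$. The matrix element in question is
$$\sum_{i,b'}\langle b,X_i'b'\rangle\langle\tilde b,X_i'b'\rangle,$$
where $b'=x'\otimes y'$ runs over an orthonormal basis in the adjacent degree.

Sum first over the old indices $i$ and over $x'\in H^{p'}$. By (M3) and (6) the result vanishes unless $p=\tilde p$. In that case the first tensor factor contributes $\lambda_p\langle x,\tilde x\rangle$ for $p'=p-1$, and $\bar\lambda_p\langle x,\tilde x\rangle$ for $p'=p+1$. The new indices contribute only when $p=p'=\tilde p$, with first factor $\langle x,\tilde x\rangle$.

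In any nonzero term, $y$ and $\tilde y$ thus lie in the same $\mathcal B_p$ and have the same weight and degree. So $y=\tilde y$, and we obtain (7). ∎

## 4. Proof of Theorems 1 and 2

We construct a model that is itself a $*$-algebra, with $X_i$ left multiplication by an element $\gamma_i$. With $2\rho$ indices its constants will be
$$G=k[\rho],\qquad\lambda_p=\frac{k[p]}{C(\rho-p)},\qquad\bar\lambda_p=\frac{k[2\rho-p]}{C(\rho-p)}.\tag{8}$$

With no indices take $H=\mathbb R$. With one index take $H=\mathbb R[z]/(z^2-1)$, with orthonormal basis $1,z$ and $\gamma_0=\sqrt\kappa\,z$. Both satisfy (8).

**The inductive step.** Let $\mathcal D=M_2(\mathbb R)$ with transposition, and put
$$D=\operatorname{diag}(q^{1/2},-q^{-1/2}),\qquad B_-=\sqrt k\,q^{-\rho/2}E_{12},\qquad B_+=\sqrt k\,q^{\rho/2}E_{21},$$
$$\langle y,y'\rangle=\frac{\operatorname{tr}\big(\operatorname{diag}(q^{-\rho},q^\rho)\,y^{\mathsf T}y'\big)}{C(\rho)},\qquad F_s=\operatorname{diag}(q^\rho,-q^{-\rho})D^{-s}.$$
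For $s\equiv t\pmod2$ we have
$$\langle D^s,D^t\rangle=\langle F_s,F_t\rangle=\frac{C(\rho-\frac{s+t}2)}{C(\rho)},\qquad\langle F_s,D^t\rangle=\frac{k[\frac{t-s}2]}{C(\rho)},\qquad\|D^pB_\sigma\|^2=\frac{kq^{-\sigma p}}{C(\rho)}.\tag{9}$$
So the following is an orthogonal basis $\mathcal B_p$ of $\mathcal D$. We assign its members the degrees $0,1,1,2$.
$$\frac{D^p}{C(\rho-p)},\qquad D^pB_-,\qquad D^pB_+,\qquad\frac{kF_p}{C(\rho-p)}.\tag{10}$$

The new operators raise degree by at most one. The only case that is not automatic is $X_i^+x\otimes D\cdot D^p$, and $D^{p+1}$ has degree $0$ in $\mathcal B_{p+1}$. Also $k[\rho]D^2+B_-B_-^*+B_+B_+^*=k[\rho+1]$. Hence Lemma 6 applies. There are three cases.

* For $y\propto D^p$, only the first term of (7) occurs. It equals
$$\lambda_p\frac{C(\rho-p)}{C(\rho-p+1)}=\frac{k[p]}{C(\rho+1-p)}.$$
* For $y\propto B_\sigma$, the first term and $\tau(B_\sigma,p)$ occur. They give
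$$q^{-\sigma}\lambda_p+\frac{kq^{\sigma p}}{C(\rho-p)}=\frac{k[p+1]}{C(\rho-p)}.$$
* For $y\propto F_p$, use the last assertion of Lemma 6. Only $y'\propto F_{p+1}$ occurs, and $DF_{p+1}=F_p$. This gives
$$\bar\lambda_p\frac{C(\rho-p)}{C(\rho-p-1)}=\frac{k[2\rho-p]}{C(\rho-p-1)}.$$

These are the values $\lambda_p$, $\lambda_{p+1}$ and $\bar\lambda_{p+2}$ of (8) with $\rho+1$ in place of $\rho$. This completes the induction. Clearly $\dim H^l=\binom Nl$.

**The relations.** We have $\gamma_{\pm a}=1\otimes\cdots\otimes B_\pm\otimes D\otimes\cdots\otimes D$. Since $B_\pm D=(-q)^{\pm1}DB_\pm$ and $B_\pm^2=0$, the first line of (3) holds for the $\gamma_i$.

Let $Z_a$ have $D^2$ in the slots $b>a$ and $1$ elsewhere. Then $\gamma_a\gamma_{-a}+\gamma_{-a}\gamma_a=kZ_a$ and $\gamma_0^2=\kappa Z_0$. From $D^2=B_-B_++q^{-1}$ we get $Z_{a-1}=\gamma_{-a}\gamma_a+q^{-1}Z_a$, and so $Z_a=Y_a(\gamma)+q^{a-n}$.

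Thus the $\gamma_i$ satisfy (3) up to additive scalars, and their raising parts satisfy (3) exactly. Lemma 5 applies. It identifies $\Lambda^l$ with $H^l$ by $\xi^I\mapsto\pi_l\gamma_I$.

**The coefficients.** Define $b_S\in H^{|S|}$ as a pure tensor. Its initial factor is $\gamma_0$ if $0\in S$ and $1$ otherwise. Its factor at level $a$ is the first, second, third or fourth element of (10), with $p=p_a$, according as $S\cap\{\pm a\}$ is $\emptyset$, $\{-a\}$, $\{a\}$ or $\{\pm a\}$. These vectors form an orthogonal basis. By (9) and $\kappa=k/C(\frac12)$,
$$\|b_S\|^2=k^{|S|}/\nu_S.\tag{11}$$

Sorting the letters of $\gamma_I$ by absolute value produces the factor $(-q)^{\operatorname{inv}I}$. The sorted word is a pure tensor whose initial slot contributes $\kappa^{m_0}$. Its slot $a$ is $D^{\ell_a(I)}$ times a word in $B_\pm$. That word vanishes unless it alternates, in which case it equals $1$, $k^{m-1}B_\sigma B_{-\sigma}$ or $k^mB_\sigma$.

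Write $\ell_a(I)=p+2j$. In the off-diagonal case, $D^{2j}B_\sigma=q^{-\sigma j}B_\sigma$ gives the last row of (4). A diagonal matrix $y$ has coefficients $C(\rho)\langle D^p,y\rangle$ and $C(\rho)\langle F_p,y\rangle/k$ on the first and last elements of (10). Using (9), $B_-B_+=kE_{11}$ and $B_+B_-=kE_{22}$, we obtain the other two rows. Hence
$$\pi_l\gamma_I=\sum_{|S|=l}\varepsilon_S^I\,b_S.$$
Theorem 2 now follows from the two identities of Lemma 5, together with (8) and (11).

Next, $j_1=m_0\ge0$ and $j_{n+1}=0$. The sequence $j_a$ decreases only at a level with $w_a(I)=0$ and $w_a(S)=2$. There it decreases by one, and $\varphi_a=[j_a]$. Therefore
$$\varepsilon_S^I=0\quad\text{if some }j_a<0.\tag{12}$$
If all $j_a\ge0$, none of the factors $[j_a]$ that occur vanishes.

Since $\varepsilon^{\mathbb I}_{\mathbb I}=1$, we have $\varepsilon=\varepsilon_{\mathbb I}$. This gives the formula and the support in Theorem 1. Finally $\nu_{\mathbb I}=C(\frac12)^{2\theta}\prod_aC(\rho_a)^2$, so $\operatorname{tr}P^{-,N}=1$ gives
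$$\sum_I(\varepsilon^I)^2=\frac{[N]!\,\nu_{\mathbb I}}{\prod_{i=1}^NC(N/2-i)}=\frac{[N]!\,C(\theta)}{C(N/2)}.\qquad∎$$

## 5. Proof of Theorem 3

The relations $(1-P^+)xx=0$ are equivalent to
$$\begin{gathered}x^ix^j=q^{-\operatorname{sgn}i}x^jx^i\quad(|i|>|j|),\qquad\sum_iq^{\rho_i}x^ix^{-i}=0,\\ q^{-1}x^{-a}x^a-qx^ax^{-a}-k\sum_{b>a}q^{a-b}x^{-b}x^b=0\quad(a\ge1).\end{gathered}\tag{13}$$
Indeed, the trace relation is an eigenvector of $\hat R$ with eigenvalue $q^{1-N}$, and by (1) the others lie in the image of $\hat R-q$. These $\binom N2+1=\operatorname{rank}(1-P^+)$ relations are independent at $q=1$, hence generically.

We construct a model whose constants, with $2\rho$ indices, are
$$G=1+Q^{1-\rho},\qquad\lambda_0=0,\qquad\lambda_p=\frac{1-Q^p}{1-Q^{\rho+p-1}}\quad(p\ge1).\tag{14}$$
With one index take $\mathbb R[z]/(z^2-1)$ and $X_0=\sqrt{1+q^{-1}}\,z$. With two indices take $\mathbb R[z^{\pm1}]$ and $X_{\pm1}=z^{\pm1}$, where $\deg z^m=|m|$. In both cases the monomials are orthonormal, and (14) holds.

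**The inductive step.** On $\ell^2(\mathbb Z_{\ge0})$ put
$$D|m\rangle=q^{-m}|m\rangle,\qquad u|m\rangle=\sqrt{1-Q^{m+1}}\,|m+1\rangle,\qquad v=u^*.$$
Then
$$uD=qDu,\quad vD=q^{-1}Dv,\quad uv=1-D^2,\quad vu=1-QD^2.\tag{15}$$
Let $\mathcal D$ be the algebra they generate, with $B_-=u$, $B_+=q^\rho v$ and
$$\langle y,y'\rangle=(1-Q^\rho)\sum_mQ^{\rho m}\langle m|y^*y'|m\rangle .$$
By (15), $GD^2+uv+q^{2\rho}vu=1+Q^{-\rho}$, as required.

The commutation relations in (13) hold exactly for the $X_i$. The expression in the second line of (13) equals $-kq^{\rho_a}$ when level $a$ is added. It keeps this value when a later level $b$ is added, because
$$-kq^{\rho_a}D^2-kq^{a-b}q^{\rho_b}(1-D^2)=-kq^{\rho_a}.$$
So (13) holds up to additive scalars.

Put $\alpha=\rho+p$. For $r\ge s$ let
$$f_{r,s}(t)={}_2\phi_1(Q^{-s},Q^{\alpha+r};Q^\alpha;Q,Qt),\qquad R^\alpha_{r,s}=u^{r-s}f_{r,s}(D^2),\qquad R^\alpha_{s,r}=(R^\alpha_{r,s})^*.$$
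We use two standard identities: orthogonality of the little $q$-Jacobi polynomials [GR, §7.3], and Heine's transformation [GR, (III.3)]. For $r-s=r'-s'=e\ge0$ they read
$$\sum_{m\ge0}Q^{\alpha m}(Q^{m+1})_e\,f_{r,s}(Q^m)f_{r',s'}(Q^m)=\delta_{ss'}h^\alpha_{r,s},\qquad(Qt)_e\,f_{r,s}(t)=K^\alpha_{r,s}(t).\tag{16}$$

We have $v^eu^e=(QD^2)_e$. Passing from $R^\alpha_{r,s}$ to its adjoint shifts $m$ by $e$, which multiplies the relevant sum by $Q^{\alpha e}$. Hence $\mathcal B_p=\{R^\alpha_{r,s}D^p:r,s\ge0\}$ is an orthogonal family, with squared norms $(1-Q^\rho)h^\alpha_{r,s}$. Give $R^\alpha_{r,s}D^p$ the degree $r+s$; its weight is $s-r$.

Since $u^sv^s=\prod_{i<s}(1-Q^{-i}D^2)$, the multiple
$$y^p_{r,s}=\frac{(Q^\alpha)_r(Q^\alpha)_s}{(Q^\alpha)_{r+s}}R^\alpha_{r,s}D^p$$
equals $u^rv^sD^p$ plus a combination of the $u^{r-i}v^{s-i}D^p$ with $i\geq1$. Its squared norm is
$$\|y^p_{r,s}\|^2=(1-Q^\rho)\frac{Q^{\alpha s}(Q)_r(Q)_s(Q^\alpha)_r(Q^\alpha)_s}{(Q^\alpha)_{r+s}(Q^\alpha)_{r+s+1}}.\tag{17}$$
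By (15), and in particular $D^{p+1}=(1-uv)D^{p-1}$, the new operators preserve $H'$ and raise degree by at most one. So Lemma 6 applies.

Take $y=y^p_{r,s}$ with $p+r+s>0$. Abbreviate $\mathsf r=Q^r$, $\mathsf s=Q^s$, $\mathsf p=Q^p$, $\mathsf z=Q^{\alpha-1}$ and $W=(1-\mathsf{rsz})(1-Q\mathsf{rsz})$. In each term of (7) at most one $y'$ contributes, and $Ay'=cy+(\text{lower terms})$. Thus $\tau=c^2\|y\|^2/\|y'\|^2$. From (15) and (17) we find
$$\begin{array}{c|c|c|c}A&y'&c&W\tau\\\hline
D&y^{p-1}_{r,s}&q^{s-r}&\mathsf r(1-\mathsf{rz})(1-\mathsf{sz})\\
D&y^{p+1}_{r-1,s-1}&-q^{s-r}Q^{s-1}&\mathsf{rz}(1-\mathsf r)(1-\mathsf s)\\
B_-&y^p_{r-1,s}&1&(1-\mathsf r)(1-\mathsf{rz})\\
B_+&y^p_{r,s-1}&q^\rho Q^r&\mathsf r^2\mathsf p(1-\mathsf s)(1-\mathsf{sz})\end{array}$$
When $y'$ does not exist, either the last column vanishes or its multiplier is $\lambda_0=0$.

Substitute $\bar\lambda_p=G-\lambda_p$ in $W$ times (7). The coefficient of $\lambda_p$ is $\mathsf r(1-\mathsf z)(1-\mathsf{rsz})$. By (14), $\lambda_p(1-\mathsf z)=1-\mathsf p$ and $G\mathsf z=\mathsf z+\mathsf p$. The total is therefore
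$$\begin{aligned}&\mathsf r(1-\mathsf p)(1-\mathsf{rsz})+\mathsf r(\mathsf z+\mathsf p)(1-\mathsf r)(1-\mathsf s)\\&\qquad+(1-\mathsf r)(1-\mathsf{rz})+\mathsf r^2\mathsf p(1-\mathsf s)(1-\mathsf{sz})=(1-\mathsf{rsp})(1-\mathsf{rsz}).\end{aligned}$$
So (7) equals $(1-Q^{p+r+s})/(1-Q^{\rho+p+r+s})$. This is (14) with $\rho+1$ in place of $\rho$.

Each step multiplies the Hilbert series by $(1-z)^{-2}$, so $\dim H^l=\operatorname{rank}P^{+,l}$. Lemma 5 gives
$$(P^{+,l})^I_J=\frac{(Q^{N/2})_l}{(Q)_l}\langle\pi_lX_I1,\pi_lX_J1\rangle.\tag{18}$$

**The coefficients.** The vector $X_I1$ is a pure tensor. Its initial factor is $(1+q^{-1})^{w_0/2}z^{w_0}$ for odd $N$, and $z^{\mu_1}$ for even $N$. Moving all the $D$'s to the right produces $q^{\operatorname{inv}\bar I}$. It leaves $V_aD^{\ell_a}$ in slot $a$, where $V_a$ is the word in $B_\pm$ given by the letters $\pm a$ of $I$.

A word of weight zero in $u,v$ multiplies $|m\rangle$ by a factor $1-Q^{m'}$ for each step down from a height $m'$. Hence, when $s-r=\mu_a$,
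$$\langle m|(R^\alpha_{r,s})^*V_a|m\rangle=K^\alpha_{r,s}(Q^m)\,\Phi_a^I(Q^m).$$
For $r\ge s$ this uses the second identity in (16). For $r<s$ it uses $f_{s,r}(Q^{r-s}t)=K^\alpha_{r,s}(t)$. Summing over $m$ gives
$$\langle R^{\rho_a+p_a}_{r_a,s_a}D^{p_a},V_aD^{\ell_a}\rangle=(1-Q^{\rho_a})\,\eta_a(I).$$
The orthogonal basis vectors of $H^l$ of weight $\mu$ are indexed by the patterns. Parseval's identity in (18) proves Theorem 3. ∎

## 6. Proof of Theorem 4

Return to the algebra $H$ of §4. Put $\lambda=\lambda_1=k/C(N/2-1)$. By (M1) and Lemma 5, the words of length at most $p$ span $H^{\le p}$. So the product of $\Lambda$ is the top-degree part of the product of $H$.

### Part (a)

The factor of $b_{\mathbb I}$ at level $a$ is $kF_{2\rho}/C(\rho)$, and $F_{2\rho}=\operatorname{diag}(1,-(-1)^N)$. Put $\Gamma=b_{\mathbb I}/\|b_{\mathbb I}\|$. Then
$$\Gamma^2=1,\qquad\Gamma\gamma_i\Gamma=(-1)^{N-1}\gamma_i,$$
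and right multiplication by $\Gamma$ is self-adjoint. In each slot,
$$D^pF_{2\rho}=F_{2\rho-p},\qquad F_pF_{2\rho}=D^{2\rho-p},\qquad D^pB_\sigma F_{2\rho}=(-1)^N\sigma q^{\sigma(\rho-p)}D^{2\rho-p}B_\sigma.$$
Since $\ell_a(S^\sharp)=2\rho_a-p_a$, it follows that
$$b_Sb_{\mathbb I}=\frac{k^{|S|}}{C(\frac12)^{w_0(S)}\prod_aC(\rho_a)}\Big(\prod_{\mu_a\neq0}(-1)^N\mu_aq^{\mu_a(\rho_a-p_a)}\Big)b_{S^\sharp}.\tag{19}$$
In particular $H^p\Gamma=H^{N-p}$.

For $\omega\in H^p$ and $|J|=N-p$,
$$\varepsilon\big((\xi^J)^\dagger\omega\big)=\frac{\langle b_{\mathbb I},\gamma_J^*\omega\rangle}{\|b_{\mathbb I}\|^2}=\frac{\langle\gamma_J,\omega\Gamma\rangle}{\|b_{\mathbb I}\|}.$$
By (8), $c_p\lambda_1\cdots\lambda_{N-p}=\lambda^{N-p}$. The first identity of Lemma 5 therefore gives
$$\star\omega=\zeta\lambda^{N-p}\,\omega\Gamma/\|b_{\mathbb I}\|.$$
Thus $\star^2=1$ if and only if $\zeta^2=\|b_{\mathbb I}\|^2\lambda^{-N}=C(N/2-1)^N/\nu_{\mathbb I}$. In that case
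$$\star\omega=\zeta^{-1}\lambda^{-p}\,\omega\,b_{\mathbb I}=\pm\lambda^{N/2-p}\,\omega\Gamma,\tag{20}$$
with a sign independent of $p$. Together with (19), this proves (a).

### Part (b)

**Regularity of $\star$.** The monomials $\xi^S$ span $\Lambda$ over $\mathbb Z[q^{\pm1/2}]$. Indeed, (3) reduces any word to a multiple of an ordered monomial, plus words of the same length with lexicographically smaller $(w_0,w_1,\dots)$. The monomials are independent for generic $q$, by dimension. So they form a basis over this ring, and hence at $q_0$.

By (12), the matrix $(\varepsilon_S^T)$ expressing the $\xi^T$ in terms of the $b_S$ is triangular. Its entries are Laurent polynomials in $q^{1/2}$, and its diagonal entries are
$$\chi(S)=\prod_{a\ge1:\ w_a(S)=0}C(\rho_a-p_a).\tag{21}$$
Since $0\le p_a\le2\rho_a$, each factor is one of $C(\rho_1),\dots,C(\rho_n)$. The hypothesis of (b) says exactly that none of these vanishes at $q_0$.

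So the $b_S$ remain a basis at $q_0$, and $\zeta$ is finite and nonzero there. By (a), $\star$ is regular at $q_0$. Covariance and $\star^2=1$ persist by specialization.

**The Laplacian.** First take $q$ generic. Right multiplication by $\gamma_i$ reverses parity and raises degree by at most one. Conjugating it by right multiplication by $\Gamma$ shows that it also lowers degree by at most one.

For $\omega\in\Lambda^p$ define
$$e_i\omega=\omega\xi^i=\pi_{p+1}(\omega\gamma_i),\qquad\iota_i\omega=(-1)^{N-1}{\star}\,e_i\,{\star}\,\omega=\lambda^{-1}\pi_{p-1}(\omega\gamma_i).$$
The last equality follows from (20). Then $A^{ij}=e_j\iota_i+\iota_je_i$ acts by $\omega\mapsto\lambda^{-1}\pi_p(\omega\gamma_i\gamma_j)$.

By §4, the components of $(1-P^-)\gamma\gamma$ are scalars. Lemma 5 with $l=1$ gives $\langle1,\gamma_i\gamma_j\rangle=q^{\rho_i}\langle\gamma_{-i},\gamma_j\rangle=\lambda g^{ij}$. Since $P^-g=0$, we get $(1-P^-)\gamma\gamma=\lambda g$. Hence
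$$A^{ij}=g^{ij}+(P^-)^{ij}_{hm}A^{hm}.\tag{22}$$
The operators $e_i$ and $\iota_i$ are regular at $q_0$, and so is $P^-$ by (2). Thus (22) holds at $q_0$.

At $q_0$, the definitions of $d$ and $*$ and the relation $\Theta\partial_i=q\partial_i\Theta$ give
$$\delta(\omega f)=(-1)^pq^{2-2p}(\iota_i\omega)\,\partial_i\Theta^2f.$$
Consequently
$$(d\delta+\delta d)(\omega f)=-q^{2-2p}(A^{ij}\omega)\,\partial_j\partial_i\,\Theta^2f.$$
Now (22) and $(P^-)^{ij}_{hm}\partial_j\partial_i=0$ prove (5).

### Part (c)

The FRT generators $\mathcal L^h_m$ act by
$$\mathcal L^h_m(\xi^i)=\hat R^{hi}_{jm}\xi^j,\qquad\mathcal L^h_m(\omega\omega')=\sum_j\mathcal L^h_j(\omega)\,\mathcal L^j_m(\omega').$$
By (1) they vanish for $h>m$, and $\mathcal L^a_a$ acts on weight $\mu$ by $q^{\mu_a}$.

Put $r=n-i+1$ and $p=i+1$, so that $C(\rho_r)$ vanishes at $q_0$. Since $q_0^4\ne1$, the numbers $k$, $C(\frac12)$ and $C(1)$ do not vanish there. In particular $r\ge2$. We compute with generic $q$, and write $\doteq$ for equality up to a factor that is regular and nonzero at $q_0$.

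Let $O=\{r+1,\dots,n\}$ and $S_b=\{\pm b\}\cup O$ for $1\le b\le r$. The vectors $z_b=\xi^{S_b}$ form a basis of a weight space of $\Lambda^p$. Define sets $T_a$ and operators $L_a$ as follows.

* For $2\le a\le r$: $T_a=\{-(a-1),a\}\cup O$ and $L_a=\mathcal L^{a-1}_a$.
* For odd $N$: $T_1=\{0,1\}\cup O$ and $L_1=\mathcal L^0_1$.
* For even $N$: $T_1=\{1,2\}\cup O$ and $L_1=\mathcal L^{-1}_2$.

Each $\xi^{T_a}$ spans a weight space of $\Lambda^p$, and each $\xi^{T_a^\sharp}$ spans the same weight space of $\Lambda^{N-p}$. Let $M$ and $M^\sharp$ be the determinants of the families $(L_a\xi^{T_a})_a$ and $(L_a\xi^{T_a^\sharp})_a$, in the bases $(\xi^{S_b})_b$ and $(\xi^{S_b^\sharp})_b$ respectively.

**The determinant $M$.** From (1),
$$L_a\xi^{T_a}=k(q^{-1}z_{a-1}-z_a)\quad(a\ge2),\qquad L_1\xi^{T_1}=\begin{cases}k\big((\xi^0)^2\xi^O-q^{1/2}z_1\big),&N\text{ odd},\\ k\big(q^{-1}\xi^1\xi^{-1}\xi^O-z_2\big),&N\text{ even}.\end{cases}$$
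Modulo the vectors with $a\geq2$ we have $z_b=q^{1-b}z_1$. Apply (3) and sum a geometric series. The vector $L_1\xi^{T_1}$ reduces to
$$-k\,\frac{1+q^{-2\rho_r}}{C(1/2)}\,z_1\quad(N\text{ odd}),\qquad-kq^{-1}(1+q^{-2\rho_r})\,z_1\quad(N\text{ even}).$$
Hence $M\doteq C(\rho_r)$.

**The determinant $M^\sharp$.** By (a), some scalar multiple $\star'$ of $\star|_{\Lambda^p}$ satisfies $\star'b_S\doteq b_{S^\sharp}$ for all $|S|=p$. By triangularity, its determinant on a weight space, in monomial bases, is $\doteq\prod_S\chi(S)/\chi(S^\sharp)$.

Put $E=\prod_{a=1}^{r-2}C(\rho_a)$. Formula (21) gives
$$\chi(T_a)\doteq E,\qquad\chi(T_a^\sharp)=1,\qquad\chi(S_b)=E\,C(\rho_b-1),\qquad\chi(S_b^\sharp)=C(\rho_b).$$
So $\star'\xi^{T_a}\doteq E\,\xi^{T_a^\sharp}$. The determinant of $\star'$ on the span of the $z_b$ telescopes:
$$E^r\prod_{b=1}^r\frac{C(\rho_b-1)}{C(\rho_b)}=E^r\frac{C(\theta-1)}{C(\rho_r)}\doteq\frac{E^r}{C(\rho_r)}.$$
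Since $\star'$ commutes with each $L_a$, we get $E^rM^\sharp\doteq E^rM/C(\rho_r)$. Cancelling the nonzero rational function $E^r$ gives $M^\sharp\doteq1$.

At $q_0$ the vectors $L_a\xi^{T_a}$ are therefore linearly dependent, while the vectors $L_a\xi^{T_a^\sharp}$ are independent. A covariant bijection $\Lambda^p\to\Lambda^{N-p}$ would preserve weights, because $q_0^{-1},1,q_0$ are distinct. It would send each $\xi^{T_a}$ to a nonzero multiple of $\xi^{T_a^\sharp}$. Since it commutes with the $L_a$, it would send a dependent family to an independent one, which is impossible. ∎
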